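\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\C}{\mathscr{C}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\IN}{IN}

\begin{document}

\title{Log-concavity of matroid $h$-vectors by deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

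\begin{abstract}
We give a short elementary proof of the theorem of Ardila, Denham, and Huh that the $h$-vectors of the broken circuit complex and the independence complex of a matroid are log-concave. Each subset of the ground set has a Segre class in the Chow ring of the matroid, and deleting an element multiplies this class by a linear factor. This one identity computes the $h$-vector and drives an inductive proof of the required Hodge index theorem. The argument uses no fans, no subdivisions, and no earlier Hodge theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Matroids and their Segre classes}\label{ss:introSegre}

Let $\M$ be a matroid on a finite set $E$. Unless we say otherwise, $\M$ is loopless, its rank is $r+1\ge1$, and $|E|=n+1$. The \emph{nullity} of $S\subseteq E$ is $\nul S=|S|-\rk S$. We use the terminology of \cite{Oxley}.

The \emph{Chow ring} $A_\M$ of Feichtner and Yuzvinsky \cite{FY} is the graded $\R$-algebra with a generator $x_F$ for each nonempty flat $F$, including $E$, and the relations
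\[
x_Fx_G=0\ \ \text{for incomparable $F$ and $G$},\qquad \sum_{F\ni i}x_F=0\ \ \text{for $i\in E$}.
\]
It vanishes above degree $r$ and has a linear \emph{degree map} $\deg\colon A_\M\to\R$, which is zero outside degree $r$. Both facts are proved in Section \ref{sec:chow}. We put $\alpha=-x_E$. The \emph{Segre class} of a subset $S\subseteq E$ is
\[
s(S)=\prod_{j\ge1}\Big(1+\sum_{\nul(F\cap S)\ge j}x_F\Big)^{-1}\in A_\M .
\]
We write $s_k(S)$ for its component of degree $k$, with $s_k(S)=0$ for $k<0$.

Let $t_\M(q)=T_\M(q,0)$, where $T_\M$ is the Tutte polynomial. The Segre classes recover this polynomial for every restriction of $\M$.

\begin{theorem}\label{thm:degree}
For every $S\subseteq E$, we have
\[
\sum_{k\ge0}\deg\big(\alpha^k s(S)\big)\,q^{k+1}=q^{\,r+1-\rk S}\,t_{\M|S}(q).
\]
\end{theorem}

For $S=E$, this is a form of the degree formula for Chern--Schwartz--MacPherson cycles; see \cite{LRS} and \cite[Theorems A and C]{BEST}. Product expressions like the one defining $s(E)$ appear in \cite[Appendix III]{BEST} and \cite{CL,FMR}. Letting $S$ vary gives a short direct proof.

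\subsection{Inequalities for \texorpdfstring{$h$}{h}-vectors}

Suppose that a simplicial complex has $f_k$ faces with $k$ elements, and that its largest faces have $\rho$ elements. Its \emph{$f$-vector} is $(f_0,\dots,f_\rho)$, and its \emph{$h$-vector} $(h_0,\dots,h_\rho)$ is determined by
\begin{equation}\label{eq:fh}
\sum_k f_kq^{\rho-k}=\sum_k h_k(q+1)^{\rho-k}.
\end{equation}
The faces of the \emph{independence complex} $\IN(\M)$ are the independent sets. Given an ordering of $E$, the faces of the \emph{broken circuit complex} $\BC(\M)$ are the sets that contain no set $C-\min C$ with $C$ a circuit. For every ordering, we have \cite{Bjorner}
\begin{equation}\label{eq:th}
t_\M(q)=\sum_k h_k(\BC(\M))\,q^{\,r+1-k}.
\end{equation}

A nonnegative sequence $(a_k)$ is \emph{log-concave} if $a_k^2\ge a_{k-1}a_{k+1}$ for all $k$. It is \emph{unimodal} if it weakly increases and then weakly decreases, and \emph{flawless} if $a_k\le a_{d-k}$ for $k\le d/2$, where $a_d$ is its last nonzero term. Our purpose is to give a simple proof of the following result \cite[Theorem 1.4]{ADH}, which settled conjectures of Brylawski \cite{Bry82} and Dawson \cite{Dawson} and a question of Swartz \cite{Swartz}.

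\begin{theorem}[Ardila--Denham--Huh]\label{thm:main}
For every matroid $\M$, the $f$-vectors and the $h$-vectors of $\IN(\M)$ and $\BC(\M)$ are unimodal, log-concave, and flawless.
\end{theorem}

The heart of the theorem is the log-concavity of the $h$-vector of $\BC(\M)$. Our proof of it takes from the literature only \eqref{eq:th}, the deletion-contraction recursion, and textbook facts about matroids. The other assertions then follow from three combinatorial reductions, which are also used in \cite{ADH} and are stated in Section \ref{ss:proofs}.

\medskip
\noindent\textbf{Previous work.}
Huh proved the log-concavity of both $h$-vectors for matroids representable in characteristic zero \cite{Huh}. The general proof in \cite{ADH} constructs the conormal fan and computes intersection numbers on it; a second computation is given in \cite{ADH2}. It then transfers the Hodge theory of \cite{AHK} to that fan by weak factorization. Berget, Spink, and Tseng treated the independence complex using mixed Eulerian numbers \cite{BST}. Berget, Eur, Spink, and Tseng proved a more general theorem using tautological classes, with the Lefschetz fans of \cite{ADH} as an input \cite{BEST}.

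Br\"and\'en and Leake \cite{BL1,BL2} and Ross \cite{Ross} showed that the Hodge--Riemann relations in degree one can be checked locally. This gives the simplest earlier route known to us \cite[Example 7.20]{BL2}. That route still needs the conormal fan, its degree computation, and a theorem comparing fans with the same support. We need none of the three. In particular, the structural theorems of \cite{ADH} about fans are neither used nor reproved here.

Closest to our setting is the work of Larson and Partida \cite{LP}. They prove the full K\"ahler package for rings modeled on projective bundles, including bundles over the Chow ring of a matroid. Their proof uses the bipermutohedral fan and the results of \cite{AHK,ADH}.

\subsection{A Hodge index theorem}

A \emph{flag} is a possibly empty chain $\F=\{F_1\subsetneq\dots\subsetneq F_k\}$ of nonempty proper flats. We write $x_\F=x_{F_1}\cdots x_{F_k}$. Let $B=A_\M[\delta]$ be the polynomial ring in one more variable of degree one.

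\begin{definition}\label{def:stratum}
A \emph{stratum} is a pair $Y=(\F,S)$ consisting of a flag $\F$ and a dependent set $S\subseteq E$. Writing $m=\nul S$, we set $\dim Y=(r-|\F|)+(m-1)$ and define a linear functional on $B$ by
\[
\int_Y a\,\delta^j=\deg\big(x_\F\,a\,s_{j-m+1}(S)\big)\qquad\text{for $a\in A_\M$ and $j\ge0$}.
\]
\end{definition}

This functional is zero outside degree $\dim Y$. It imitates integration over a bundle of projective spaces of dimension $m-1$ whose base has dimension $r-|\F|$. Put
\[
\omega=-\sum_F|F|^2x_F\qquad\text{and}\qquad
\K=\{a\alpha+b\delta+c\,\omega\mid a\ge0,\ b>0,\ c>0\}\subseteq B^1.
\]

\begin{theorem}\label{thm:hodge}
Let $Y$ be a stratum of dimension $d$, and let $\ell_1,\dots,\ell_d\in\K$.
\begin{enumerate}
\item We have $\int_Y\ell_1\cdots\ell_d>0$.
\item If $d\ge2$, the bilinear form $(\xi,\xi')\mapsto\int_Y\xi\xi'\ell_1\cdots\ell_{d-2}$ on $B^1$ has exactly one positive eigenvalue.
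\end{enumerate}
\end{theorem}

Inequalities of this kind are known from \cite{BEST,LP}; our contribution is the proof. Up to classes that $\int_Y$ does not detect, every element of $\K$ is a positive combination of divisors which cut out smaller strata. Each of these divisors either adds a flat to $\F$ or deletes a well-chosen element from $S$. Theorem \ref{thm:hodge} then follows by induction on $d$.

The spectral argument in the inductive step is not new. It is the Bochner method of Shenfeld and van Handel \cite{SvH}, which is closely related to the arguments of \cite{Oppenheim,ALOV}, and we use it as Br\"and\'en and Leake do \cite[Section 2]{BL2}. When $m=1$, our induction is essentially their proof of the Heron--Rota--Welsh conjecture. The new ingredient is the deletion step, Lemmas \ref{lem:deletion} and \ref{lem:choice}.

\section{The intersection theory of a matroid}\label{sec:chow}

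Sections \ref{ss:flags} and \ref{ss:degree} contain standard facts about $A_\M$; compare \cite{AHK,BL1}. We include their proofs.

\subsection{Flags}\label{ss:flags}

For a real function $f$ on the flats with $f(\varnothing)=0$, write $[f]=\sum_Ff(F)x_F$. We call $f$ \emph{additive} if $f(F)=\sum_{i\in F}w_i$ for some real weights $w_i$. The linear relations of $A_\M$ say that $[f]=0$ for additive $f$.

Given a flag $\F=\{F_1\subsetneq\dots\subsetneq F_k\}$, we set $F_0=\varnothing$ and $F_{k+1}=E$. The flag is \emph{complete} if $k=r$. Its \emph{link} $\lk\F$ is the set of flats $G$ with $F_j\subsetneq G\subsetneq F_{j+1}$ for some $j$. The quadratic relations give
\begin{equation}\label{eq:expand}
x_\F[f]=\sum_{G\in\lk\F}f(G)\,x_\F x_G\qquad\text{if $f$ vanishes on $F_0,\dots,F_{k+1}$.}
\end{equation}

\begin{lemma}\label{lem:flags}
Let $\F$ be a flag.
\begin{enumerate}
\item For every $a\in A^1_\M$, we can write $x_\F a=\sum_{G\in\lk\F}c_G\,x_\F x_G$ with $c_G\in\R$.
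\item We can take all $c_G\ge0$ if $a=\alpha$, and all $c_G>0$ if $a=\omega$.
\item For each $j$, the following element is independent of $e\in F_{j+1}-F_j$:
\[
x_\F\sum_{F_j\subsetneq G\subsetneq F_{j+1},\ e\in G}x_G .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Additive functions take arbitrary values on $F_1,\dots,F_{k+1}$. Hence $a=[f]$ for some $f$ to which \eqref{eq:expand} applies.

(2) For $\alpha$, choose $e\notin F_k$ and apply \eqref{eq:expand} to $\alpha=\sum_{e\in F\ne E}x_F$. For $\omega$, add to $-|F|^2$ the additive function with weight $|F_j|+|F_{j+1}|$ on each element of $F_{j+1}-F_j$. On flats $F_j\subseteq G\subseteq F_{j+1}$, the sum equals $(|G|-|F_j|)(|F_{j+1}|-|G|)$.

(3) For distinct $e,e'\in F_{j+1}-F_j$, apply \eqref{eq:expand} to the additive function with weight $1$ at $e$, weight $-1$ at $e'$, and weight $0$ elsewhere.
\end{proof}

By (1) and induction, $A^k_\M$ is spanned by the $x_\F$ with $|\F|=k$. In particular, $A^k_\M=0$ for $k>r$.

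\subsection{The degree map}\label{ss:degree}

Let $F$ be a nonempty proper flat. A function $f$ as above induces functions on the flats of $\M|F$ and of $\M/F$, namely
\[
(f|F)(G)=f(G)\qquad\text{and}\qquad(f/F)(G)=f(F\cup G)-f(F).
\]
We define a ring homomorphism
\[
\varphi_F\colon A_\M\longrightarrow A_{\M|F}\otimes A_{\M/F},\qquad [f]\longmapsto[f|F]\otimes1+1\otimes[f/F].
\]
It respects the linear relations, because additive functions induce additive functions. It respects the quadratic relations, because it sends $x_G$ to $x_G\otimes1$ if $G\subsetneq F$, to $1\otimes x_{G-F}$ if $G\supsetneq F$, and to $0$ if $G$ is incomparable with $F$. Note that $\varphi_F(\alpha)=1\otimes\alpha$.

\begin{proposition}\label{prop:deg}
There are linear maps $\deg=\deg_\M\colon A_\M\to\R$, zero outside degree $r$, such that $\deg(x_\F)=1$ for every complete flag $\F$ and
\begin{equation}\label{eq:product}
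\deg_\M(x_Fa)=(\deg_{\M|F}\otimes\deg_{\M/F})(\varphi_F(a))
\end{equation}
for every nonempty proper flat $F$ and every $a\in A_\M$. Moreover, $\deg(\alpha^r)=1$.
\end{proposition}

\begin{proof}
We use induction on $r$. If $r=0$, then $A_\M=\R$, and $\deg$ is the identity. If $r=1$, the linear relations say precisely that $x_F=\alpha$ for each flat $F$ of rank one, and we set $\deg(\alpha)=1$.

Let $r\ge2$, and write $\theta_F(a)$ for the right-hand side of \eqref{eq:product}. We claim that
\[
\theta_F(x_Ga)=\theta_G(x_Fa)\qquad\text{for all nonempty proper flats $F$ and $G$.}
\]
If $F$ and $G$ are incomparable, both sides are zero. If $F\subsetneq G$, use \eqref{eq:product} for $\M/F$ and for $\M|G$. The two sides are then obtained by applying $\deg\otimes\deg\otimes\deg$ to the images of $a$ under
\[
(1\otimes\varphi_{G-F})\varphi_F,\ \ (\varphi_F\otimes1)\varphi_G\colon\ A_\M\longrightarrow A_{\M|F}\otimes A_{(\M|G)/F}\otimes A_{\M/G}.
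\]
These homomorphisms agree on every $[f]$, which proves the claim.

Eliminating $x_E$ presents $A_\M$ as a quotient of the polynomial ring in the $x_F$ with $F$ proper. By the claim, the rule $x_Fa\mapsto\theta_F(a)$ is well defined on the monomials of degree $r$ in this ring. It kills the multiples of $x_Fx_G$ for incomparable $F$ and $G$. It also kills the product of a linear relation and a monomial of degree $r-1$, since this product has the form $x_Fa$ with $a=0$ in $A_\M$. We obtain a map $\deg_\M$ satisfying \eqref{eq:product}, and $\deg(x_\F)=1$ follows by induction.

Finally, fix $e\in E$. We have $\deg(\alpha^r)=\sum_{e\in F\ne E}\deg_{\M|F}(1)\deg_{\M/F}(\alpha^{r-1})$. Only the flat of rank one containing $e$ contributes, and it contributes $1$.
\end{proof}

\subsection{Segre classes}

Let $\nu$ be a weakly increasing integer-valued function on the flats with $\nu(\varnothing)=0$. Define
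\[
c(\nu)=\prod_{j\ge1}\Big(1+\sum_{\nu(F)\ge j}x_F\Big)\qquad\text{and}\qquad s(\nu)=c(\nu)^{-1}.
\]
Thus $s(S)=s(\nu_S)$, where $\nu_S(F)=\nul(F\cap S)$. If $S$ is independent, then $s(S)=1$.

\begin{lemma}\label{lem:whitney}
For any such functions $\nu,\nu'$ and any nonempty proper flat $F$, we have
\[
s(\nu+\nu')=s(\nu)s(\nu')\qquad\text{and}\qquad\varphi_F(s(\nu))=s(\nu|F)\otimes s(\nu/F).
\]
\end{lemma}

\begin{proof}
It suffices to prove both identities for $c$. Monomials that are not supported on a chain vanish in $A_\M$. We may therefore check the first identity after setting to zero all variables outside a chain $G_1\subsetneq\dots\subsetneq G_l$ of nonempty flats. With $G_0=\varnothing$, the polynomial $c(\nu)$ becomes
\[
\prod_{p=1}^l(1+x_{G_p}+\dots+x_{G_l})^{\nu(G_p)-\nu(G_{p-1})},
\]
and the exponents are additive in $\nu$.

For the second identity, apply $\varphi_F$ to the $j$-th factor of $c(\nu)$. If $j\le\nu(F)$, we get the $j$-th factor of $c(\nu|F)$. If $j>\nu(F)$, we get the $(j-\nu(F))$-th factor of $c(\nu/F)$.
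\end{proof}

For $i\in S\subseteq E$, let $\C(i,S)$ be the set of flats $F$ such that $i\in F$ and $i$ lies in no circuit contained in $F\cap S$. Equivalently, $i$ is a coloop of $\M|(F\cap S)$. Put
\[
y_{i,S}=\sum_{F\in\C(i,S)}x_F .
\]

\begin{lemma}[Deletion Lemma]\label{lem:deletion}
For every $i\in S\subseteq E$, we have
\[
s(S-i)=(1-y_{i,S})\,s(S).
\]
\end{lemma}

\begin{proof}
The function $\mu=\nu_S-\nu_{S-i}$ equals $1$ on $F$ if $i$ lies in a circuit contained in $F\cap S$, and equals $0$ otherwise. It is weakly increasing, so Lemma \ref{lem:whitney} gives $s(S-i)=c(\mu)s(S)=(1+[\mu])s(S)$. On the other hand, $[\mu]+y_{i,S}=\sum_{F\ni i}x_F=0$.
\end{proof}

\section{Degree computations}

In this section we prove Theorem \ref{thm:degree}. Recall that $t_\N=1$ if $\N$ is the empty matroid, and that for any element $i$ of a matroid $\N$,
\begin{equation}\label{eq:dc}
t_\N=\begin{cases}0&\text{if $i$ is a loop},\\ q\,t_{\N\setminus i}&\text{if $i$ is a coloop},\\ t_{\N\setminus i}+t_{\N/i}&\text{otherwise}.\end{cases}
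\end{equation}
By induction, $t_\N(0)=0$ whenever $\N$ is nonempty.

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Write $g_\M(S)$ for the left-hand side. We use induction on $r$ and, for fixed $\M$, on $|S|$. If $S$ is independent, both sides equal $q^{r+1}$, since $\deg(\alpha^r)=1$.

Otherwise, choose $i$ in a circuit contained in $S$, so that $E\notin\C(i,S)$ and $\rk(S-i)=\rk S$. The Deletion Lemma gives $s(S)=s(S-i)+y_{i,S}\,s(S)$. By \eqref{eq:product} and Lemma \ref{lem:whitney}, we get $g_\M(S)=g_\M(S-i)+R$, where
\[
R=\sum_{F\in\C(i,S)}\deg_{\M|F}\big(s(\nu_S|F)\big)\cdot\sum_{k\ge0}\deg_{\M/F}\big(\alpha^ks(\nu_S/F)\big)q^{k+1}.
\]
By induction and \eqref{eq:dc}, it remains to show that $R=q^{r+1-\rk S}\,t_{(\M|S)/i}$.

Let $F\in\C(i,S)$. The function $\nu_S|F$ is the function $\nu_{F\cap S}$ for the matroid $\M|F$. By induction, $\deg_{\M|F}(s(\nu_S|F))$ is therefore the coefficient of $q$ in
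\[
q^{\rk F-\rk(F\cap S)}\,t_{\M|(F\cap S)}=q^{1+\rk F-\rk(F\cap S)}\,t_{\M|((F\cap S)-i)}.
\]
This coefficient is $1$ if $F\cap S=\{i\}$ and $\rk F=1$, and it is $0$ otherwise. Thus only the closure $P$ of $\{i\}$ can contribute to $R$.

If $P\cap S\ne\{i\}$, then $R=0$, and $t_{(\M|S)/i}=0$ because $(\M|S)/i$ has a loop. If $P\cap S=\{i\}$, then $P\in\C(i,S)$, and $\nu_S/P$ is the function $\nu_{S-i}$ for the matroid $\M/P$. This matroid has rank $r$, and its restriction to $S-i$ is $(\M|S)/i$, of rank $\rk S-1$. Hence $R=g_{\M/P}(S-i)=q^{r+1-\rk S}\,t_{(\M|S)/i}$ by induction.
\end{proof}

\begin{example}
Let $\M$ be the graphic matroid of $K_4$, and let $\tau$ be the sum of the $x_F$ over its four triangles. The triangles have nullity $1$ and $E$ has nullity $3$, so
\[
s(E)=(1-\alpha+\tau)^{-1}(1-\alpha)^{-2}.
\]
Using $\deg(\alpha^2)=1$, $\deg(\alpha\tau)=0$, and $\deg(\tau^2)=-4$, we find $t_\M(q)=q^3+3q^2+2q$.
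\end{example}

\section{Hodge theory of strata}

In Sections \ref{ss:divisors} and \ref{ss:surfaces}, we fix a stratum $Y=(\F,S)$ of dimension $d$, with $\F=\{F_1\subsetneq\dots\subsetneq F_k\}$ and $m=\nul S$. For $p,p'\in B$, we write $p\equiv p'$ if $\int_Y(p-p')b=0$ for all $b\in B$. For example, $x_\F p=x_\F p'$ implies $p\equiv p'$.

\subsection{The divisors of a stratum}\label{ss:divisors}

We first choose the element of $S$ to be deleted.

\begin{lemma}\label{lem:choice}
There is an element $i\in S$ such that none of $F_0,\dots,F_{k+1}$ belongs to $\C(i,S)$.
\end{lemma}

\begin{proof}
Take the least $j$ for which $F_j\cap S$ is dependent, and a circuit $C\subseteq F_j\cap S$. By minimality, there is an element $i\in C-F_{j-1}$. The flats $F_0,\dots,F_{j-1}$ do not contain $i$, and the flats $F_j,\dots,F_{k+1}$ contain $C$.
\end{proof}

Fix such an $i$, and put $\eta=\delta-y_{i,S}$. Since $E\notin\C(i,S)$, we have $\nul(S-i)=m-1$. Let $V=\lk\F$ if $m=1$, and let $V=\lk\F\sqcup\{*\}$ if $m\ge2$. To each $v\in V$ we assign a \emph{divisor} $D_v\in B^1$ and a stratum $Y_v$ of dimension $d-1$:
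\[
D_G=x_G,\quad Y_G=(\F\cup\{G\},S)\qquad\text{and}\qquad D_*=\eta,\quad Y_*=(\F,S-i).
\]
Two distinct elements of $V$ are \emph{adjacent} unless they are incomparable flats.

\begin{proposition}\label{prop:divisors}
The divisors of $Y$ have the following properties.
\begin{enumerate}
\item For $v\in V$ and $p\in B$, we have $\int_YD_v\,p=\int_{Y_v}p$.
\item Every $\xi\in B^1$ satisfies $\xi\equiv\sum_vc_vD_v$ for some $c_v\in\R$. If $\xi\in\K$, we can take all $c_v>0$.
\item If $u$ and $v$ are adjacent, there is a stratum $Z$ of dimension $d-2$ with $\int_YD_uD_v\,p=\int_Zp$ for all $p$. If they are distinct and not adjacent, then $D_uD_v=0$.
\item If $d\ge1$, then $V$ is nonempty. If $d\ge2$, the adjacency graph on $V$ is connected.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For a flat, this is immediate from Definition \ref{def:stratum}. For $a\in A_\M$ and $j\ge0$, the Deletion Lemma gives
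\begin{align*}
\int_Y\eta\,a\,\delta^j&=\deg\Big(x_\F\,a\,\big(s_{j-m+2}(S)-y_{i,S}\,s_{j-m+1}(S)\big)\Big)\\
&=\deg\big(x_\F\,a\,s_{j-m+2}(S-i)\big).
\end{align*}
If $m\ge2$, this is $\int_{Y_*}a\,\delta^j$. If $m=1$, it is zero, since $s(S-i)=1$. Thus $\eta\equiv0$ when $m=1$.

(2) By the choice of $i$, we may apply \eqref{eq:expand} to $y_{i,S}$. This gives
\[
\delta\equiv\eta+\sum_{G\in\lk\F\,\cap\,\C(i,S)}x_G ,
\]
where $\eta$ can be omitted if $m=1$. Both assertions now follow from parts (1) and (2) of Lemma \ref{lem:flags}.

(3) For comparable flats $G$ and $G'$, take $Z=(\F\cup\{G,G'\},S)$. For $G$ and $*$, take $Z=(\F\cup\{G\},S-i)$ and use (1). For incomparable flats, $x_Gx_{G'}=0$.

(4) If $m\ge2$, then $*$ is adjacent to every other element of $V$. Suppose $m=1$. If $d\ge1$, the flag is not complete, so its link is nonempty. Let $d\ge2$. Flats in different intervals $[F_j,F_{j+1}]$ are adjacent, so the graph is connected if $\lk\F$ meets two intervals. Otherwise $\lk\F$ is the interior of one interval, of length $d+1\ge3$. Every flat in it contains an atom of the interval, and any two atoms lie below their join, which belongs to $\lk\F$.
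\end{proof}

\subsection{Strata of dimension two}\label{ss:surfaces}

The following computation is the base of the induction.

\begin{lemma}\label{lem:surface}
If $d=2$, the form $(\xi,\xi')\mapsto\int_Y\xi\xi'$ on $B^1$ has at most one positive eigenvalue.
\end{lemma}

\begin{proof}
The form descends to the quotient $W$ of $B^1$ by $\equiv$, which is spanned by the divisors. Writing $l_j=\rk F_{j+1}-\rk F_j$, we have $(m-1)+\sum_j(l_j-1)=2$. There are three cases.

\smallskip
\noindent\emph{Case 1.} $m=3$. Then $\eta$ is the only divisor, so $\dim W\le1$.

\smallskip
\noindent\emph{Case 2.} Some $l_j$ equals $2$. Each element of $F_{j+1}-F_j$ lies in exactly one flat $G$ strictly between $F_j$ and $F_{j+1}$. By Lemma \ref{lem:flags}(3), the corresponding $x_G$ are all equivalent. There are at least two such flats, and they are incomparable, so $\int_Yx_G^2=0$. The remaining divisors are either $\eta$ alone or those of a second interval of length $2$. Hence $W$ is spanned by $x_G$ and one more vector. Two positive eigenvalues would make these vectors a basis of a positive definite space, contradicting $\int_Yx_G^2=0$.

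\smallskip
\noindent\emph{Case 3.} $m=1$ and some $l_j$ equals $3$. Call the atoms of this interval \emph{points} and its coatoms \emph{lines}. By Lemma \ref{lem:flags}(3), the image in $W$ of
\[
\zeta_P=x_P+\sum_{\text{lines }L\supset P}x_L
\]
does not depend on the point $P$. Thus $W$ is spanned by this image and the $x_L$. Given a line $L$, choose a point $P$ on $L$ and a point $P'$ not on $L$. Then
\[
0=\int_Yx_L\zeta_{P'}=\int_Yx_L\zeta_P=1+\int_Yx_L^2 .
\]
Distinct lines are incomparable, so the $x_L$ are pairwise orthogonal with square $-1$. The form is therefore negative definite on a subspace of $W$ of codimension at most one.
\end{proof}

\subsection{Proofs of the main results}\label{ss:proofs}

We use a standard fact from linear algebra. If a symmetric bilinear form has at most one positive eigenvalue and $\langle\ell,\ell\rangle>0$, then
\begin{equation}\label{eq:CS}
\langle\xi,\xi\rangle\langle\ell,\ell\rangle\le\langle\xi,\ell\rangle^2\qquad\text{for all $\xi$}.
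\end{equation}
Indeed, the form would otherwise be positive definite on the plane spanned by $\xi$ and $\ell$.

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
We prove both parts by induction on $d$, for all strata at once.

(1) If $d=0$, then $\F$ is complete and $m=1$, so $\int_Y1=\deg(x_\F)=1$. If $d\ge1$, Proposition \ref{prop:divisors} expresses $\int_Y\ell_1\cdots\ell_d$ as a nonempty positive combination of the numbers $\int_{Y_v}\ell_2\cdots\ell_d$, which are positive by induction.

(2) By (1), the form has at least one positive eigenvalue. Lemma \ref{lem:surface} settles the case $d=2$, so let $d\ge3$. Put $\ell=\ell_1$ and $\Omega=\ell_2\cdots\ell_{d-2}$. Rescale the divisors by positive constants so that $\ell\equiv\sum_vD_v$. Then $\int_YD_v(\,\cdot\,)$ is a positive multiple of $\int_{Y_v}$. Set
\[
a_{uv}=\int_YD_uD_v\,\ell\,\Omega\qquad\text{and}\qquad\pi_u=\sum_va_{uv}=\int_YD_u\,\ell^2\,\Omega .
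\]
By (1) and Proposition \ref{prop:divisors}, every $\pi_u$ is positive. For $u\ne v$, the number $a_{uv}$ is positive if $u$ and $v$ are adjacent, and zero otherwise.

Since the divisors span $B^1$ modulo $\equiv$, it suffices to show that the matrix $(a_{uv})$ has at most one positive eigenvalue. This matrix is congruent to the symmetric matrix $(a_{uv}/\sqrt{\pi_u\pi_v})$, which is similar to $Q=(a_{uv}/\pi_u)$. Hence it is enough to show that every real eigenvector $z$ of $Q$ with eigenvalue $\lambda>0$ is constant.

Put $\xi=\sum_vz_vD_v$ and $\|z\|^2=\sum_u\pi_uz_u^2$. The eigenvalue equation says that
\[
\int_YD_u\,\xi\,\ell\,\Omega=\lambda\pi_uz_u\qquad\text{for all $u$}.
\]
By induction, \eqref{eq:CS} applies to the form defined by $\Omega$ on $Y_u$, and it yields
\[
\int_YD_u\,\xi^2\,\Omega\le\frac{(\lambda\pi_uz_u)^2}{\pi_u}=\lambda^2\pi_uz_u^2 .
\]
Summing over $u$, we get $\lambda\|z\|^2=\int_Y\ell\,\xi^2\,\Omega\le\lambda^2\|z\|^2$, so $\lambda\ge1$. Therefore
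\[
\frac12\sum_{u\ne v}a_{uv}(z_u-z_v)^2=(1-\lambda)\|z\|^2\le0 .
\]
It follows that $z_u=z_v$ whenever $u$ and $v$ are adjacent. The adjacency graph is connected, so $z$ is constant.
\end{proof}

\begin{theorem}\label{thm:bc}
For every matroid $\M$, the $h$-vector of $\BC(\M)$ is nonnegative, log-concave, and has no internal zeros.
\end{theorem}

\begin{proof}
If $\M$ has a loop, the $h$-vector is zero, and if $E$ is independent, it is $(1,0,\dots,0)$. In the remaining case, $X=(\varnothing,E)$ is a stratum with $m=n-r\ge1$ and $\dim X=n-1\ge r$. By Theorem \ref{thm:degree} and \eqref{eq:th}, we have $h_{r+1}=0$ and
\[
h_{r-k}=\deg\big(\alpha^ks_{r-k}(E)\big)=\int_X\alpha^k\delta^{n-1-k}\qquad\text{for $0\le k\le r$}.
\]
For $\epsilon>0$, the classes $\alpha+\epsilon\delta+\epsilon\omega$ and $\delta+\epsilon\omega$ belong to $\K$. By Theorem \ref{thm:hodge} and \eqref{eq:CS}, the numbers
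\[
b_k=\int_X(\alpha+\epsilon\delta+\epsilon\omega)^k(\delta+\epsilon\omega)^{n-1-k},\qquad0\le k\le r,
\]
form a positive log-concave sequence. Thus $b_j^{\,k-i}\ge b_i^{\,k-j}b_k^{\,j-i}$ whenever $i<j<k$. These inequalities persist as $\epsilon\to0$, and they give both log-concavity and the absence of internal zeros.
\end{proof}

To deduce the rest of Theorem \ref{thm:main}, we use the following published combinatorial results.
\begin{enumerate}
\item[(a)] For every matroid $\M$ there is a loopless ordered matroid, its free coextension, whose broken circuit complex is the cone over $\IN(\M)$ \cite[Theorem 4.2]{Bry77}.
\item[(b)] If the coefficients of a polynomial $p(q)$ are nonnegative, log-concave, and have no internal zeros, then the coefficients of $p(q+1)$ are log-concave \cite[Corollary 8.4]{Brenti}.
\item[(c)] If the $h$-vector of the broken circuit complex is unimodal for every matroid in a minor-closed class, then it is flawless for every matroid in that class \cite[Theorem 1.2]{JL}.
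\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A nonnegative log-concave sequence without internal zeros is unimodal. By Theorem \ref{thm:bc} and (c), the $h$-vector of $\BC(\M)$ therefore has all three properties, for every $\M$. Taking a cone only appends a zero to the $h$-vector, so by (a) the same holds for $\IN(\M)$.

Now consider the $f$-vector of either complex. It is log-concave by (b) and \eqref{eq:fh}. It has no internal zeros, because subsets of faces are faces, and so it is unimodal. Finally, for $k\le\rho/2$, equation \eqref{eq:fh} gives
\[
f_k=\sum_{j\le k}h_j\binom{\rho-j}{k-j}\le\sum_{j\le k}h_j\binom{\rho-j}{k}\le f_{\rho-k}.
\]
The first inequality holds because $k$ lies between $k-j$ and $\rho-k$, whose sum is $\rho-j$. Hence the $f$-vector is flawless.
\end{proof}

\begin{remark}
Larson and Partida observe that, in a key case, their projective bundle ring is the Chow ring of a toric variety on which the relevant classes are not ample, and that this obstructs the usual induction \cite[Section 1]{LP}. The induction above is not tied to one such model. Lemma \ref{lem:choice} selects the deleted element anew on each stratum, and the Deletion Lemma holds for every choice.
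\end{remark}

\end{document}
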